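\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[dvipsnames]{xcolor}
\usepackage{mdframed}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\defn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\m}{\mathbf m}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Finite Tests for Higher Order Rigidity}
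\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gortler, Holmes-Cerfon and Theran expressed the rigidity order of a
bar-and-joint framework through its $(j,k)$-flexes, where $j$ ranges over
all positive integers. They showed that $j=1$ is enough up to second order,
and at every order if the space of first-order flexes has dimension
$\kappa=1$. In this paper we remove both restrictions. We prove that a
framework is rigid with order at most $r$ if and only if it has no
$(j,jr)$-flex with $j\le J(\kappa,r)$, for an explicit number
$J(\kappa,r)\le(2r-3)^{\kappa-1}$ that is independent of the size of the
framework. The bound is exact for $\kappa\le2$. For every $\kappa$ it is
optimal up to a factor independent of $r$. We also show that the numbers
occurring as rigidity orders are exactly $1$, $2$ and the rationals that are
at least $3$. Our method gives a derivative test of every even order for
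critical points whose Hessian has arbitrary nullity.
\end{abstract}

\section{Introduction}

A bar-and-joint framework $(G,\p)$ places the vertices of a graph $G$ at
points of $\RR^d$ and treats each edge as a bar of fixed length. It is
\defn{rigid} if all nearby placements with the same bar lengths are congruent
to $\p$, and \defn{flexible} otherwise. Deciding which case holds is
computationally hard~\cite{abel}. The usual approach is to search for motions
that preserve the lengths approximately, and to conclude rigidity when there
are none.

This works at first order, and Connelly~\cite{connelly} proved that it works
at second order. At third order it breaks down. Connelly and
Servatius~\cite{cusp} built a flexible framework with no third-order flex, in
which every analytic motion starts with zero velocity. To see such motions one
needs $(j,k)$-flexes, which are trajectories that leave $\p$ like $t^j$ and
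keep the bar lengths constant through order $t^k$.

Gortler, Holmes-Cerfon and Theran~\cite{GHT} defined the rigidity order $\nu$
of a framework by the growth of an elastic energy. They proved that $\nu$ is
the maximum of $(k+1)/j$ over all $(j,k)$-flexes. To certify $\nu\le r$ with
this formula, one has to exclude a $(j,jr)$-flex for each of infinitely many
$j$. Let $\kappa$ be the dimension of the space of first-order flexes. The
main theorems of~\cite{GHT} say that $j=1$ suffices when $r\le2$ or
$\kappa=1$; the second case refines a theorem of
Alexandrov~\cite{alexandrov}. No bound on $j$ is given there for any other
pair $(\kappa,r)$.

Our aim is to supply such a bound for all pairs and to find out how large it
has to be. We obtain the following results.

In Theorem~\ref{thm:main} we show that it is enough to check
$j\le J(\kappa,r)$, where $J(\kappa,r)\le(2r-3)^{\kappa-1}$. The same flexes
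determine $\nu$ whenever $\nu\le r$. Since $J(\kappa,2)=J(1,r)=1$, the tests
of Connelly, of Alexandrov and of~\cite{GHT} are special cases. For fixed
$\kappa$ we also obtain an algorithm that is polynomial in $r$ and in the size
of the framework (Theorem~\ref{thm:alg}).

In Theorem~\ref{thm:sharp} we construct flexible frameworks that are not
detected until $j=(r-1)^{\kappa-1}$. Hence our bound has the right growth in
$r$ for every $\kappa$, and it is exact for $\kappa\le2$. B\'ezout's theorem
suggests that $(r-1)^{\kappa-1}$ might always be the true value. We show that
this is false: for large $r$, a further factor exponential in $\kappa$ is
needed. We do not determine the best such factor.

In~\cite[Section 4]{GHT}, fractional orders are raised as a possibility, with
one apparent example. In Theorem~\ref{thm:orders} we list all the numbers that
occur as rigidity orders, and also those that occur when $\kappa=2$.

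Finally, \cite[Section 6.4]{GHT} asks for a general sixth derivative test.
Theorem~\ref{thm:deriv} gives a test of every even order, with no restriction
on the nullity of the Hessian.

\section{Rigidity order - Background and definitions}

\subsection{Flexes and orders}

We keep the conventions of~\cite{GHT}. Adjacent vertices are at distinct
points, while other vertices may coincide. Congruences are removed by
\defn{pinning}. That is, we label the vertices so that the leading ones form
an affine basis for the span of $\p$, hold the first vertex at the origin, and
for $i\le d$ confine the $i$th vertex to the span of the first $i-1$
coordinate vectors. All configurations below are pinned.

Let $\m(\q)$ be the vector of squared edge lengths of $(G,\q)$, and let $K$ be
the kernel of the differential of $\m$ at $\p$. For a vector of power series
in $t$, we write $\ord$ for the lowest power of $t$ that appears, with
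$\ord0=\infty$.

\begin{definition}
An analytic trajectory $\p(t)$ with $\p(0)=\p$ is a \defn{$(j,k)$-flex} if
\[
\ord(\p(t)-\p)=j\qquad\text{and}\qquad\ord\big(\m(\p(t))-\m(\p)\big)>k .
\]
\end{definition}

The \defn{rigidity order} $\nu$ of a rigid framework is half of the growth
order at $\p$ of any stiff-bar energy, for instance $|\m(\q)-\m(\p)|^2$. We
need only the following facts about it.

\begin{theorem}[{\cite[Theorem 4.1]{GHT}}]\label{thm:GHT}
If $(G,\p)$ is rigid, then $|\m(\q)-\m(\p)|\ge c|\q-\p|^{\nu}$ for some $c>0$
and all $\q$ near $\p$. Moreover
\[
\nu=\max\Big\{\frac{k+1}{j}:(G,\p)\text{ has a $(j,k)$-flex}\Big\}.
\]
\end{theorem}

For a flexible framework we set $\nu=\infty$. Such a framework has an analytic
motion, which for some $j$ is a $(j,k)$-flex for all $k$. So for any framework
and any positive integer $r$,
\begin{equation}\label{eq:allj}
\nu>r\iff(G,\p)\text{ has a $(j,jr)$-flex for some }j\ge1 .
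\end{equation}
If $K=0$ then $\nu=1$ \cite[Theorem 5.1]{GHT}, so our concern is with
$\dim K\ge1$.

\subsection{Local models}

The standard Lyapunov--Schmidt reduction lets us discard the directions in
which a framework is stiff. We write $A\asymp B$ when each side is at most a
constant times the other near the base point. An \defn{arc} is a non-zero
vector $x(t)$ of real formal power series with $x(0)=0$.

\begin{definition}
Let $F$ be a vector valued analytic function near $0\in\RR^\kappa$ with
$F(x)=O(|x|^2)$. We call $F$ a \defn{model} of $(G,\p)$ if configuration space
has analytic coordinates $(x,w)$, centered at $\p$, in which
\begin{equation}\label{eq:model}
|\m(\q)-\m(\p)|\asymp|w|+|F(x)| .
\end{equation}
We write $F=F_2+F_3+\cdots$ for the expansion into homogeneous parts.
\end{definition}

\begin{lemma}\label{lem:model}
Every framework has a model. Any model $F$ has $\kappa=\dim K$ variables. For
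$k\ge j$, there is a $(j,k)$-flex if and only if there is an arc with
$\ord x(t)=j$ and $\ord F(x(t))>k$. If $\kappa\ge1$, then
\begin{equation}\label{eq:nu}
\nu=\max_{\text{arcs }x(t)}\frac{\ord F(x(t))}{\ord x(t)}\ \ge2 .
\end{equation}
\end{lemma}

\begin{proof}
Choose a maximal set of edges whose squared lengths have independent
differentials at $\p$, and let $w$ record the changes in these squared
lengths. Complete $w$ to a coordinate system using some of the entries $x$ of
$\q-\p$. Let $F(x)$ record the changes in the remaining squared lengths at the
point $(x,0)$, with $F=0$ if no edges remain. The differentials of these
lengths are combinations of those of $w$, so $F(x)=O(|x|^2)$. At $(x,w)$ the
remaining changes are $F(x)+O(|w|)$, which gives~\eqref{eq:model}.

For any model and any trajectory we have
\[
\ord(\p(t)-\p)=\min(\ord x,\ord w),\qquad
\ord\big(\m(\p(t))-\m(\p)\big)=\min(\ord F(x),\ord w).
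\]
So a $(j,k)$-flex with $k\ge j$ gives an arc as claimed. Conversely, given the
arc, truncate it after degree $k$ and set $w=0$. Taking $j=k=1$ shows that $K$
is the tangent space of $\{w=0\}$. Every arc has $\ord F(x)\ge2\ord x$, so
flexes with $k<j$ do not affect the maximum in Theorem~\ref{thm:GHT}, and
\eqref{eq:nu} follows.
\end{proof}

\section{Main results on finite tests}

For integers $\kappa\ge1$ and $r\ge2$, and with $0^0=1$, define
\[
J(\kappa,r):=\max_{0\le c\le\kappa-1}\binom{\kappa-1}{c}(r-1)^c(r-2)^{\kappa-1-c}.
\]
This is the largest term in the binomial expansion of
$((r-1)+(r-2))^{\kappa-1}$, so it is at most $(2r-3)^{\kappa-1}$.

\begin{theorem}\label{thm:main}
Let $(G,\p)$ be a framework with $\dim K=\kappa\ge1$, and let $r\ge2$ be an
integer.
\begin{enumerate}[\rm(a)]
\item $(G,\p)$ is rigid with rigidity order at most $r$ if and only if it has
no $(j,jr)$-flex with $j\le J(\kappa,r)$.
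\item In that case its rigidity order is
\[
\nu=\max\Big\{\frac{k+1}{j}:(G,\p)\text{ has a $(j,k)$-flex with }j\le J(\kappa,r)\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{mdframed}
Since $J(\kappa,2)=J(1,r)=1$, Theorem~\ref{thm:main} contains Theorems 5.2 and
5.3 of~\cite{GHT}. The first new case is $J(2,r)=r-1$. For example, a
framework with $\dim K=2$ that has no $(1,3)$-flex and no $(2,6)$-flex is
rigid, with order at most $3$.
\end{mdframed}

Let $J^*(\kappa,r)$ be the least number that can replace $J(\kappa,r)$ in
part (a).

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}[\rm(a)]
\item For all $\kappa\ge2$ and $r\ge3$, there is a flexible planar framework
with $\dim K=\kappa$ in which every $(j,jr)$-flex has $j$ divisible by
$(r-1)^{\kappa-1}$. Consequently
\[
1\le\frac{J^*(\kappa,r)}{(r-1)^{\kappa-1}}\le\frac{J(\kappa,r)}{(r-1)^{\kappa-1}}
\le\binom{\kappa-1}{\lfloor(\kappa-1)/2\rfloor}.
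\]
\item For every $\kappa\ge10$,
\[
\liminf_{r\to\infty}\frac{J^*(\kappa,r)}{(r-1)^{\kappa-1}}
\ge\frac{3^{\lfloor(\kappa-3)/7\rfloor}}{\kappa}.
\]
\end{enumerate}
\end{theorem}

In particular $J^*=J$ when $\kappa\le2$, when $r=2$, and when $\kappa=r=3$.
Part (b) shows that the binomial coefficient in (a) cannot be replaced by any
subexponential function of $\kappa$.

\begin{theorem}\label{thm:orders}
\leavevmode
\begin{enumerate}[\rm(a)]
\item The set of rigidity orders of rigid frameworks is
$\{1,2\}\cup\{\rho\in\QQ:\rho\ge3\}$.
\item The rigidity orders of rigid frameworks with $\dim K=2$ are exactly the
numbers $N+a/b$ with integers $0\le a<b<N$, namely
$2,\ 3,\ 3\frac12,\ 4,\ 4\frac13,\ 4\frac12,\ 4\frac23,\ 5,\dots$
\end{enumerate}
In both parts, every listed value is attained in the plane.
\end{theorem}

\begin{theorem}\label{thm:alg}
Fix $\kappa\ge1$. Given $r\ge2$ and a pinned framework with rational
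coordinates and $\dim K=\kappa$, one can decide whether $\nu\le r$, and if so
compute $\nu$, in time polynomial in $r$ and the length of the input.
\end{theorem}

\subsection{Related work}

Flexes with $j>1$ go back to Sabitov and Stachel; see~\cite{GHT,nawratil} for
the history. Tachi~\cite{tachi} proposed an order that is essentially
equivalent to $\nu$. Nawratil~\cite{nawratil} restricts the definition of a
flex so that $j$ is bounded in terms of the algebraic multiplicity of the
configuration. That multiplicity can be infinite, and it is not controlled by
$\kappa$ and $r$.

By~\eqref{eq:nu}, $\nu$ is the \L ojasiewicz exponent of a model. The closest
result we know on such exponents is due to Gwo\'zdziewicz~\cite{gwoz}. He
shows that a real analytic function of $\kappa$ variables with an isolated
zero has exponent $N+1+a/b$ with $0\le a<b\le N^{\kappa-1}$. Applied to
$|F|^2$, this bounds the denominator of $2\nu$ by $(2\nu-1)^{\kappa-1}$, which
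anticipates the bound on denominators implied by Theorem~\ref{thm:main}(b).
His bound assumes rigidity and grows with the unknown $\nu$. A rigidity test
needs a bound that holds when $\nu$ is arbitrarily large or infinite, as in
Theorem~\ref{thm:main}(a).

Koll\'ar~\cite{kollar} bounds the exponent of a real polynomial system by
counting critical points of a maximum of polynomials on the faces of a cube.
We borrow this device in Proposition~\ref{prop:index}. The count that arises
there is the algebraic degree computed by Nie and Ranestad~\cite{NR}. The
equations behind Theorem~\ref{thm:sharp}(a) adapt the standard chain
in~\cite[Example 1]{kollar}.

The absence of fractional orders below $3$ is already noted in~\cite{GHT}. The
list in Theorem~\ref{thm:orders}(b) is the one found by
P\l oski~\cite{ploski} for the exponents of holomorphic maps of $\CC^2$. Real
and complex exponents differ in general, so we give a separate proof.

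\section{Critical points and a general derivative test}

Suppose we have an arc along which some function is small. We want another one
with small $j$. The plan is to minimize the function over slices transverse to
the arc. A curve of minimizers that needs the parameter $s^{1/j}$ has $j$
complex conjugates, and all of them are critical points. So a count of
critical points bounds $j$.

\subsection{Arcs as Puiseux series}\label{sec:puiseux}

Let $\cR=\bigcup_{e\ge1}\RR((s^{1/e}))$ be the field of formal Puiseux series,
ordered by the sign of the lowest coefficient. It is real closed, and
$\cC=\cR(\ii)$ is algebraically closed. By the Tarski--Seidenberg principle,
first-order statements about the ordered field $\RR$ also hold in
$\cR$~\cite{BCR}.

Write $v$ for the lowest exponent of $s$ in a series or a vector of series,
with $v(0)=\infty$. An element with $v>0$ is \defn{infinitesimal}. The
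\defn{index} $e(y)$ of $y\in\cC^n$ is the least $e$ for which all entries of
$y$ lie in $\CC((s^{1/e}))$. If $N$ is a multiple of $e(y)$, the substitutions
$s^{1/N}\mapsto\zeta s^{1/N}$ with $\zeta^N=1$ produce exactly $e(y)$ distinct
\defn{conjugates} of $y$. These substitutions preserve $v$ and fix $\RR((s))$.

Put $n=\kappa-1$ and $x=(x_0,\dots,x_n)$. Given an arc of order $j$, make a
linear change of coordinates so that its lowest coefficient is
$(1,0,\dots,0)$. Reparameterize so that $x_0=t^j$, and set $s=t^j$. After
changing the signs of some of $x_1,\dots,x_n$, the arc takes the
\defn{normal form}
\[
x=(s,sy^*),\qquad y^*\in[0,1]^n\subset\cR^n,\qquad v(y^*)>0 .
\]
Conversely, let $y\in\cR^n$ have $v(y)\ge0$, and put $j=e(y)$. Setting $s=t^j$
turns $(s,sy)$ into an arc of order $j$. In both directions,
\[
\ord F(x(t))=j\cdot v(F(s,sy)).
\]

\subsection{Lowering the index}

\begin{proposition}\label{prop:index}
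Let $D\ge1$. Let $\Phi$ be the maximum of finitely many polynomials of degree
at most $D$ in $y_1,\dots,y_n$, with coefficients in $\RR((s))$. For every
$y^*\in[0,1]^n\subset\cR^n$ and every integer $M$, there is a $y\in[0,1]^n$
with
\[
\Phi(y)\le\Phi(y^*)+s^M\qquad\text{and}\qquad
e(y)\le\max_{0\le c\le n}\binom ncD^c(D-1)^{n-c}.
\]
If $\Phi$ is a single polynomial and $D\ge2$, we can take $e(y)\le(D-1)^n$.
\end{proposition}

\begin{proof}
We first make the polynomials generic. In each polynomial, add a term
$\eps s^{M+1}$ with $\eps\in\RR$ to the coefficient of each monomial of degree
at most $D$. Choose the numbers $\eps$ one at a time, each outside a countable
set, so that the new coefficients are algebraically independent over $\QQ$.
On the cube, $\Phi$ changes by less than $s^M/2$. The new $\Phi$ has a
minimizer $y$ on the cube, by Tarski--Seidenberg, and it suffices to bound
$e(y)$.

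Restrict to the face of the cube that has $y$ in its relative interior. The
coefficients of the restricted polynomials are sums of disjoint non-empty sets
of the previous coefficients, so they are still algebraically independent.
Both claimed bounds are non-decreasing in $n$, and a vertex has index $1$.
Hence we may assume that $n\ge1$ and that $y$ is an interior point.

At an interior minimizer, zero lies in the convex hull of the gradients of the
polynomials that attain the maximum. (Otherwise some direction would decrease
all of them.) By Carath\'eodory's theorem, it lies in the convex hull of the
gradients of $c+1$ of them, say $P_0,\dots,P_c$, with $c\le n$. Both facts
transfer from $\RR$ to $\cR$. Put $g_i=P_i-P_0$. Then for some
$\lambda\in\cR^c$,
\begin{equation}\label{eq:lagrange}
g_1(y)=\dots=g_c(y)=0,\qquad
\nabla P_0(y)+\sum_{i=1}^c\lambda_i\nabla g_i(y)=0 .
\end{equation}

We claim that this system has finitely many solutions over $\cC$. The
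coefficients of $P_0,g_1,\dots,g_c$ are algebraically independent. Say there
are $T$ of them, and let $\mathbb L$ be the field they generate over $\QQ$.
Consider a solution $(y,\lambda)$ in any extension of $\mathbb L$. The
equations express the $c$ constant terms of the $g_i$ and the $n$ linear
coefficients of $P_0$ in terms of $y$, $\lambda$ and the other coefficients.
So $\mathbb L(y,\lambda)$ is generated over $\QQ$ by $T$ elements, and is
therefore algebraic over $\mathbb L$. Thus the solution variety has no
component of positive dimension, which proves the claim.

In the variables $(y,\lambda)$, the system has $c$ equations of bidegree at
most $(D,0)$ and $n$ of bidegree at most $(D-1,1)$. The multihomogeneous
B\'ezout theorem~\cite{MS} bounds the number of isolated solutions by the
coefficient of $X^nY^c$ in $(DX)^c((D-1)X+Y)^n$. This coefficient is
$\binom ncD^c(D-1)^{n-c}$.

All conjugates of $(y,\lambda)$ solve~\eqref{eq:lagrange}, and there are at
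least $e(y)$ of them. This gives the first bound. For a single polynomial we
have $c=0$, which gives the second.
\end{proof}

\subsection{A derivative test of order $2r$}

Let $r\ge2$, and let $f$ be a $C^{2r}$ function near $0\in\RR^N$ with $f(0)=0$
and $\nabla f(0)=0$. Assume that its Hessian at $0$ is positive semidefinite
with nullity $\kappa\ge1$. Our \defn{test trajectories} are the polynomial
curves
\[
\xi(t)=a_jt^j+\dots+a_{2rj}t^{2rj},\qquad a_j\ne0,\qquad1\le j\le(2r-2)^{\kappa-1}.
\]
By Taylor's theorem, $f(\xi(t))=g(t)+o(t^{2rj})$ for a polynomial $g$ of degree
at most $2rj$. It depends only on $\xi$ and on the derivatives of $f$ at $0$
through order $2r$. Call the trajectory \defn{null} if $g=0$. Otherwise call
it \defn{positive} or \defn{negative}, according to the sign of the lowest
non-zero coefficient of $g$.

\begin{theorem}\label{thm:deriv}
\leavevmode
\begin{enumerate}[\rm(a)]
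\item All test trajectories are positive if and only if
$f(\xi)\ge c|\xi|^{2r}$ near $0$ for some $c>0$.
\item If some test trajectory is negative, then $0$ is not a local minimum of
$f$.
\item In the remaining case, for every $\eps>0$, the origin is a strict local
minimum of $f+\eps|\xi|^{2r}$ and is not a local minimum of
$f-\eps|\xi|^{2r}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) and the ``if'' direction of (a) are immediate. Adding
$\pm\eps|\xi|^{2r}$ to $f$ keeps the Hessian and adds
$\pm\eps|a_j|^{2r}t^{2rj}$ to $g$. So (c) follows from (a) and (b).

Suppose that the inequality in (a) fails for every $c>0$. We must find a test
trajectory that is not positive, and for this we may replace $f$ by its Taylor
polynomial of degree $2r$. The Morse lemma with parameters gives analytic
coordinates $(x,w)$, with $x\in\RR^\kappa$, in which $f=|w|^2+h(x)$. Let
$T=\sum_{a\le2r}h_a$ be the Taylor polynomial of $h$, split into homogeneous
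parts. No inequality $T(x)\ge c|x|^{2r}$ with $c>0$ can hold near $0$. So the
origin is in the closure of the semialgebraic set
\[
\{(x,c):c>0,\ T(x)<c|x|^{2r}\}.
\]
The curve selection lemma~\cite{BCR} gives an analytic curve that starts at
the origin and then stays in this set. Put its $x$ part in normal form
$(s,sy^*)$. Then $s^{-2r}T(s,sy^*)$ is bounded above by an infinitesimal.

Let $C$ be the sum of the absolute values of the coefficients of $h_{2r}$, and
define
\[
P(y):=\sum_{a<2r}s^{a-2r}h_a(1,y)+h_{2r}(1,0)+C(y_1+\dots+y_n).
\]
This polynomial has degree at most $2r-1$. On $[0,1]^n$ we have
$P(y)\ge s^{-2r}T(s,sy)$, and at $y^*$ the difference is infinitesimal. Apply
Proposition~\ref{prop:index} to $P$ with $M=1$. We get a $y\in[0,1]^n$ of
index $j\le(2r-2)^n$ for which $s^{-2r}T(s,sy)$ is bounded above by an
infinitesimal.

The arc $x=(s,sy)$, $w=0$, with $s=t^j$, has order $j$. Along it, $f$ either
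has order greater than $2rj$ or has a negative lowest coefficient. Write the
arc in the original coordinates and truncate it after degree $2rj$. The result
is a null or negative test trajectory.
\end{proof}

\begin{remark}
For $\kappa=1$ only $j=1$ occurs, as in Cushing's test~\cite{cushing}. For
$r=2$ the test in~\cite{GHT} needs fewer trajectories than ours. The new cases
are those with $r\ge3$ and $\kappa\ge2$.
\end{remark}

\section{Certificates for the rigidity order}

Applying Theorem~\ref{thm:deriv} to an energy would already give a finite
test. We get a smaller bound by working with the components of a model, which
avoids squaring them.

\subsection{The finite test}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be a model, and let $n=\kappa-1$.

\textbf{(a)} By~\eqref{eq:allj}, we must show that if there is a $(j,jr)$-flex
for some $j$, then there is one with $j\le J(\kappa,r)$.
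Lemma~\ref{lem:model} gives an arc, which we put in normal form $(s,sy^*)$,
with $v(F(s,sy^*))>r$. Define
\[
H(y):=\sum_{a=2}^{r-1}s^{a-r}F_a(1,y)+F_r(1,0).
\]
The last term is constant, so the components $H_i$ have degree at most $r-1$.
If $y$ is infinitesimal, then so is
\[
s^{-r}F(s,sy)-H(y)=F_r(1,y)-F_r(1,0)+\sum_{a>r}s^{a-r}F_a(1,y).
\]
Let $\Phi$ be the maximum of the polynomials $\pm H_i$ and $\pm y_l$. It
follows that $\Phi(y)$ is infinitesimal if and only if $v(y)>0$ and
$v(F(s,sy))>r$. In particular, $\Phi(y^*)$ is infinitesimal.

Apply Proposition~\ref{prop:index} with $D=r-1$ and $M=1$. Since $\Phi\ge0$,
we get a point $y$ of index $j\le J(\kappa,r)$ at which $\Phi$ is
infinitesimal. The corresponding arc has order $j$, and $F$ has order greater
than $jr$ along it. By Lemma~\ref{lem:model}, there is a $(j,jr)$-flex.

\textbf{(b)} Take an arc attaining the maximum in~\eqref{eq:nu}, in normal
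form $(s,sy^*)$. This time define
\begin{equation}\label{eq:H}
H(y):=\sum_{a=2}^{r-1}s^aF_a(1,y).
\end{equation}
When $v(y)\ge0$ we have $v(F(s,sy)-H(y))\ge r\ge\nu$. Hence
$v(H(y^*))\ge\nu$. Apply Proposition~\ref{prop:index} to the polynomials
$\pm H_i$, with $D=r-1$ and $M=r$. We get a $y\in[0,1]^n$ of index
$j\le J(\kappa,r)$ with $v(H(y))\ge\nu$, and so $v(F(s,sy))\ge\nu$. Equality
holds by~\eqref{eq:nu}. Thus $j\nu$ is an integer and there is a
$(j,j\nu-1)$-flex. By Theorem~\ref{thm:GHT}, no flex gives a larger ratio.
\end{proof}

\subsection{Computing the order}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We first compute the Taylor polynomial $T$ of degree $r$ of the model built in
Lemma~\ref{lem:model}. With $\delta=\q-\p$, the coordinates used there have
the form $(x,w)=A\delta+Q(\delta,\delta)$. Here $A$ is an invertible rational
matrix and $Q$ is bilinear with integer coefficients. On $\{w=0\}$, the
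homogeneous parts of $\delta(x)$ satisfy
\[
\delta_1=A^{-1}(x,0),\qquad
\delta_a=-A^{-1}\sum_{b=1}^{a-1}Q(\delta_b,\delta_{a-b})\quad(a\ge2).
\]
Let $\Delta$ be a common denominator for $A^{-1}$. By induction,
$\Delta^{2a-1}\delta_a$ has integer coefficients. Comparison with the
recursion for the Catalan numbers bounds the coefficients of $\delta_a$ by
$\Lambda^a$, where $\log\Lambda$ is polynomial in the input length. Each entry
has at most $(r+1)^\kappa$ monomials. So $T$ can be found in polynomial time.

Let $a/j\le r$. By Theorem~\ref{thm:GHT}, \eqref{eq:model} and~\eqref{eq:nu},
we have $\nu\le a/j$ if and only if $|F(x)|\ge c|x|^{a/j}$ near $0$ for some
$c>0$. Since $F-T=O(|x|^{r+1})$, this is equivalent to
\[
\exists c>0\ \ \forall x\in\RR^\kappa:\quad
|x|^2<c\ \Longrightarrow\ |T(x)|^{2j}\ge c|x|^{2a}.
\]
A sentence over $\RR$ with a fixed number of variables can be decided in time
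polynomial in the number, degrees and bit sizes of its
polynomials~\cite{renegar}. We do this for all $j\le J(\kappa,r)$ and
$1\le a\le jr$. If no pair is accepted, then $\nu>r$. Otherwise $\nu$ is the
least accepted $a/j$, by Theorem~\ref{thm:main}(b).
\end{proof}

\section{Frameworks with a prescribed model}

Our examples will be given by equations, so we need a way to turn equations
into frameworks. The next statement is a local form of the universality
theorem of Kempe~\cite{kempe} and Kapovich--Millson~\cite{KM}, and it uses
Kempe's parallelograms and contraparallelograms. We include a proof because
the construction must not create extra first-order flexes.

\begin{proposition}\label{prop:realize}
Every polynomial map $F$ on $\RR^\kappa$, $\kappa\ge1$, with $F(x)=O(|x|^2)$ is
a model of some planar framework.
\end{proposition}

\begin{proof}
Identify the plane with $\CC$. Start with vertices at $0$ and $1$, and with
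$\kappa$ vertices at $\ii$. Join the first vertex to all the others. Let
$\pi/2+\theta_l$ be the polar angle of the $l$th vertex near $\ii$, and let $w$
record the changes in all squared edge lengths. Then $(\theta,w)$ is a
coordinate system on pinned configuration space. It remains one, with $w$
enlarged, whenever we join a new vertex to two old ones so that the three are
not collinear.

On $\{w=0\}$, the position of each vertex is an analytic function of $\theta$.
Call a germ \defn{constructible} if it is such a position after finitely many
of these steps. Constructions can be carried out one after another in the same
framework. So we have the following rule.
\begin{quote}
$(*)$ Let $a,b$ be constructible, and let $z$ be an analytic germ with $|z-a|$
and $|z-b|$ constant. If $a(0),b(0),z(0)$ are not collinear, then $z$ is
constructible.
\end{quote}

\emph{Scaling.} If $a,b$ are constructible and $|b-a|$ is constant, then
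$a+\gamma(b-a)$ is constructible for all $\gamma\in\CC$. This is trivial if
$\gamma(b-a)=0$. Otherwise, for non-real $\gamma$ it is a case of $(*)$, and a
non-zero real $\gamma$ is a product of two non-real numbers.

\emph{Translation.} If $a,b,c$ are constructible and $|b-a|$, $|c-a|$ are
constant, then $b+c-a$ is constructible. We may assume that both lengths are
non-zero. If $b-a$ and $c-a$ are not parallel at $\theta=0$, use $(*)$. If
they are, first construct $a+\ii(c-a)$, then $b+\ii(c-a)$, and then scale by
$-\ii$ about $b$.

By induction, any sum $f_1+\dots+f_N$ of constructible germs of constant
modulus is constructible. Indeed, take $a=f_1+\dots+f_{N-2}$, $b=a+f_{N-1}$
and $c=a+f_N$.

\emph{Reflection.} If $f,g$ are constructible of modulus $1$, then so is
$f^2/g$. Put $\zeta=g/f$. After multiplying $g$ by $\ii$ if necessary,
$\zeta(0)\notin\RR$. For real $\lambda\ne0,\pm1$ let
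\[
\mu_\lambda(\zeta):=\frac{1-\lambda\zeta}{\zeta-\lambda},\qquad
z:=f+\lambda\mu_\lambda(\zeta)f .
\]
Then $|\mu_\lambda(\zeta)|=1$ and $z-\lambda g=\zeta\mu_\lambda(\zeta)f$. So
$z-\lambda g$ and $z-f$ have constant moduli, and their ratio $\zeta/\lambda$
is not real. By $(*)$, $z$ is constructible. Translation and scaling then give
$\mu_\lambda(\zeta)f$. The real M\"obius map $\mu_\lambda$ sends non-real
numbers to non-real numbers, so the step can be repeated. Since
$\mu_{-1/2}(\mu_2(\zeta))=1/\zeta$, we obtain $f/\zeta=f^2/g$.

Reflection with $f=1$ gives $1/g$, and a second reflection gives $f^2g$.
Starting from the germs $e^{\ii\theta_l}$, we obtain
$e^{2\ii\,u\cdot\theta}$ for all $u\in\ZZ^\kappa$. Therefore every polynomial
in the coordinates $x_l:=\sin2\theta_l$ is constructible.

For each distinct non-zero component $\phi$ of $F$, construct a vertex with
position $\phi(x)$. Finally, join each of these vertices to the second vertex,
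which is at $1$. The squared length of such a bar changes by
$\phi(x)(\phi(x)-2)+O(|w|)$, where $w$ refers to the earlier edges. This
gives~\eqref{eq:model}.
\end{proof}

\section{Examples}

By Proposition~\ref{prop:realize} and Lemma~\ref{lem:model}, to specify an
example it is enough to write down a model and study its arcs.

\subsection{Higher cusps}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Let $D=r-1\ge2$ and $n=\kappa-1$. Let $F$ have the components
\[
x_1^D-x_0^{D+1},\qquad x_l^D-x_0^{D-1}x_{l-1}\quad(2\le l\le n).
\]
They vanish on the curve $x_0=t^{D^n}$, $x_l=t^{D^n+D^{n-l}}$, so the framework
is flexible.

Suppose that an arc has order $j$ and $\ord F>j(D+1)$. The coefficients of
$t^{jD}$ in $F$ show, one at a time, that $x_1,\dots,x_n$ have order greater
than $j$. Hence $\ord x_0=j$. The two terms of the first component must then
have equal orders, so $\ord x_1=j(1+1/D)$. If $\ord x_{l-1}=j(1+D^{1-l})$,
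then $x_0^{D-1}x_{l-1}$ has order $j(D+D^{1-l})\le j(D+1)$. It must cancel
against $x_l^D$, so $\ord x_l=j(1+D^{-l})$. Since $\ord x_n$ is an integer,
$D^n$ divides $j$.

The remaining inequalities follow from Theorem~\ref{thm:main} and the
definition of $J$.
\end{proof}

\subsection{Beyond the B\'ezout number}

In the last example, each of $x_1,\dots,x_n$ multiplies $j$ by $r-1$. To do
better, we use a cycle of equations whose product is an equation of much
higher degree. Its leading part involves a sum of squares, so over the reals
it constrains many variables at once. The idea of finding high powers in the
leading part of a product of low-degree factors is taken from Kumar's work on
arithmetic circuits~\cite{kumar}.

\begin{lemma}\label{lem:encode}
Let $D=r-1\ge2$, and let $Q_0,\dots,Q_N\in\RR[y_1,\dots,y_n]$ have degree at
most $D$. There is a planar framework with $\dim K=n+1$ that has a
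$(j,jr)$-flex if and only if some arc $y(t)$ satisfies
\begin{equation}\label{eq:Q}
\ord Q_0(y(t))=j,\qquad\ord Q_i(y(t))>j\quad(1\le i\le N).
\end{equation}
\end{lemma}

\begin{proof}
Write $x=(x_0,x')$. Take the model with components
\[
x_l^r\quad(1\le l\le n),\qquad x_0^DQ_0(x'/x_0)-x_0^r,\qquad
x_0^DQ_i(x'/x_0)\quad(1\le i\le N).
\]
If an arc has order $j$ and $\ord F>jr$, then $\ord x'>j=\ord x_0$, and
$y=x'/x_0$ satisfies~\eqref{eq:Q}. Conversely, given $y(t)$, take $x_0=Q_0(y)$
and $x'=x_0y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Put $\beta=\lfloor(\kappa-3)/7\rfloor\ge1$ and $\alpha=\kappa-2-\beta$, so that
$\alpha-1\ge6\beta$. For large $D=r-1\ge\alpha+3$, set
\[
h=\Big\lfloor\frac{D-1}{\alpha}\Big\rfloor,\qquad b=\alpha h+1\le D,\qquad
L=h(1+b+\dots+b^{\alpha-1})=\frac{b^\alpha-1}{\alpha}.
\]
Choose distinct primes $M_1,\dots,M_\beta$ that do not divide $L$, with
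\begin{equation}\label{eq:budget}
1+\sum_lM_l\le(\alpha-1)\Big\lfloor\frac{D-1}2\Big\rfloor
\qquad\text{and}\qquad M_l\sim\frac{(\alpha-1)D}{2\beta}\quad(D\to\infty).
\end{equation}
The prime number theorem allows this, because at most $\alpha$ primes of this
size divide $L<D^\alpha$.

\textbf{The equations.} We use the $\kappa-1$ variables
$\sigma,u_1,\dots,u_\beta,z_1,\dots,z_\alpha$, and we abbreviate
$U_l=u_l^{M_l}$. With $C=\sum_l(M_l^2-M_l)-1$, define
\[
W:=(1+C\sigma^2)\prod_{l=1}^\beta\big|U_l-\ii(1-\ii\sigma)^{M_l}\big|^2 .
\]
The $l$th factor of the product is $1+U_l^2-2M_l\sigma U_l+M_l\sigma^2$, up to
terms of higher degree in $(U_l,\sigma)$. Hence
\begin{equation}\label{eq:W}
W=1-\sigma^2+\sum_l(U_l-M_l\sigma)^2+
\big(\text{terms of degree $\ge3$ in }\sigma,U_1,\dots,U_\beta\big).
\end{equation}
The $l$th factor also equals
$\prod_{\zeta^{M_l}=\ii}|u_l-\zeta(1-\ii\sigma)|^2$. So $W$ is a product of
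$1+\sum_lM_l$ real quadratics in $(\sigma,u)$, each equal to $1$ at the origin.
By~\eqref{eq:budget} we can group them as $W=P_1\cdots P_{\alpha-1}$, with
$\deg P_a\le D-1$ and $P_a(0)=1$. Apply Lemma~\ref{lem:encode} to
\begin{align*}
Q_0&=\sigma^D, & Q_a&=z_a^b-z_{a+1}P_a\quad(1\le a<\alpha),\\
Q_\alpha&=z_\alpha^b-\sigma^\alpha z_1, & Q_{\alpha+1}&=(z_1\cdots z_\alpha)^h-\sigma .
\end{align*}
For $1\le a\le\alpha+1$, the polynomial $Q_a$ is displayed as a difference of
two terms. Let $R_a$ be the first term divided by the second. Since
$b-1=\alpha h$, we have the identity
\begin{equation}\label{eq:product}
R_1\cdots R_\alpha\,W=R_{\alpha+1}^{\,\alpha}.
\end{equation}

\textbf{Every solution has large $j$.} Suppose that an arc
satisfies~\eqref{eq:Q}. Let $e=\ord\sigma$, so that $j=De$. The condition on
$Q_{\alpha+1}$ gives $h\sum_a\ord z_a=e$. So the second term of each $Q_a$ has
order at most $(\alpha+1)e$, and
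\[
\ord(R_a-1)>(D-\alpha-1)e\ge2e .
\]
In particular $\ord z_{a+1}=b\ord z_a$ for $a<\alpha$, which gives
$e=L\ord z_1$. By~\eqref{eq:product} we also have $\ord(W-1)>2e$.

If some $U_l$ had order below $e$, the lowest terms of the squares
in~\eqref{eq:W} could not cancel, and $W-1$ would have order below $2e$. So
each $U_l/\sigma$ is a power series. Let $\rho_l$ be its constant term. The
coefficient of $t^{2e}$ in~\eqref{eq:W} gives $\sum_l(\rho_l-M_l)^2=1$. As
$M_l\ge2$, no $\rho_l$ is zero, and therefore $e=M_l\ord u_l$. We conclude
that $DLM_1\cdots M_\beta$ divides $j$.

\textbf{A solution exists.} Put $U_l=M_l\sigma$ for $l\ge2$ and
$U_1=\rho\sigma$. Then
\[
(W-1)/\sigma^2=(\rho-M_1)^2-1+O(\sigma).
\]
The implicit function theorem gives an analytic $\rho(\sigma)$ with
$\rho(0)=M_1+1$ and $W=1$. Let $\sigma=t^{LM_1\cdots M_\beta}$, so that each
$u_l=U_l^{1/M_l}$ is a power series in $t$. Setting $z_{a+1}=z_a^b/P_a$ gives
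$(z_1\cdots z_\alpha)^h=z_1^LV(t)$, where $V(0)=1$ and $V$ does not depend on
$z_1$. Take $z_1=(\sigma/V)^{1/L}$. Then $R_a=1$ for $a\ne\alpha$, and
$R_\alpha=1$ by~\eqref{eq:product}. So $Q_1,\dots,Q_{\alpha+1}$ all vanish on
this arc.

It follows that $J^*(\kappa,r)\ge DLM_1\cdots M_\beta$. As $D\to\infty$,
\[
\frac{DLM_1\cdots M_\beta}{D^{\kappa-1}}\longrightarrow
\frac1\alpha\Big(\frac{\alpha-1}{2\beta}\Big)^\beta\ge\frac{3^\beta}{\kappa}.\qedhere
\]
\end{proof}

\subsection{Fractional orders}

\begin{proof}[Proof of Theorem~\ref{thm:orders}(a)]
We know that $\nu=1$ or $\nu\ge2$. If $\nu>2$, then Theorem~\ref{thm:main}
gives a $(1,2)$-flex, so $\nu\ge3$. A triangle has order $1$, and the model
$x_0^N$ has order $N$ for each integer $N\ge2$.

Now let $\rho=N+a/b$ with $N\ge3$ and $0<a<b$. Use the variables
$x_0,\dots,x_{b-1}$, and for $b\le c\le2b-2$ let $x_c$ stand for $x_0x_{c-b}$.
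Let $F$ have the components
\[
x_ix_l-x_0x_{i+l}\quad(1\le i,l\le b-1),\qquad x_0^{N-1}x_a .
\]
The arc $x_i=t^{b+i}$ has order $b$. Along it the last component has order
$b\rho$ and the others vanish. So $\nu\ge\rho$.

Suppose that an arc of order $j$ has $\ord F>\rho j$, and hence $\ord F>3j$.
If $\ord x_0>j$, then some $x_i$ with $1\le i<b$ has order $j$. Then
$x_i^2-x_0x_{2i}$ has order $2j$, which is impossible. So $\ord x_0=j$, and
the quotients $y_i=x_i/x_0$ are power series. Modulo $t^{j+1}$ they satisfy
$y_{l+1}\equiv y_1y_l$, and hence $y_l\equiv y_1^l$ for $l\le b$. Since
$y_b=x_0$, we get $\ord y_1=j/b$ and $\ord y_a=aj/b$. The last component then
has order exactly $\rho j$, a contradiction. So $\nu=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}(b)]
The model $(x_0^N,x_1^N)$ has order $N$. For $\rho=N+a/b$ with $0<a<b<N$, take
\[
F=\big(x_1^b-x_0^{b+1},\ x_0^{N-a}x_1^a\big).
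\]
The arc $(t^b,t^{b+1})$ shows that $\nu\ge\rho$. Suppose that an arc of order
$j$ has $\ord F>\rho j>(b+1)j$. The first component forces $\ord x_0=j$ and
$\ord x_1=j(1+1/b)$. The second then has order exactly $\rho j$, a
contradiction. So $\nu=\rho$.

Conversely, suppose that $\dim K=2$ and that $\nu$ is finite and not an
integer. Let $N=\lfloor\nu\rfloor$. Choose coordinates in which an arc
attaining $\nu$ is in normal form, and define $H$ by~\eqref{eq:H} with
$r=N+1$. Among all $y\in\cR$ with $v(y)>0$ and $v(H(y))\ge\nu$, choose one of
least index $e$. As in the proof of Theorem~\ref{thm:main}(b), $e\nu$ is an
integer, so $e\ge2$. It remains to show that $e<N$.

Let $y'$ be the longest initial segment of the series $y$ with index less than
$e$; it may be zero. Let $cs^\gamma$ be the next term, so that $y'+cs^\gamma$
has index $e$. By the choice of $y$, some component of $H$ satisfies
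\[
v(H_i(y'))<\nu\le v(H_i(y)).
\]
Factoring $H_i$ over $\cC$, we find a root $z$ with $v(y-z)>v(y'-z)$. This
implies $v(y-z)>v(y-y')=\gamma$, so $z$ begins with $y'+cs^\gamma$. The
conjugates of $z$ therefore give at least $e$ distinct non-zero roots of
$H_i$, all with $v>0$.

The degree of $H_i$ is at most $N$. If $e\ge N$, then the degree is exactly
$N$ and these are all of the roots. The leading coefficient is a real multiple
of $s^N$, so $H_i(0)$ is non-zero and has $v>N$. This is impossible, since
$H_i(0)$ is a polynomial in $s$ of degree at most $N$.
\end{proof}

\section{Extensions and remaining questions}

The proof of Theorem~\ref{thm:main} uses only Theorem~\ref{thm:GHT} and the
analyticity of $\m$. It therefore applies, with the same $J(\kappa,r)$, to the
general analytic constraint systems of~\cite[Section 9]{GHT}.

We have not found the exact value of $J^*(\kappa,r)$ when $\kappa\ge3$ and
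$r\ge3$, apart from $J^*(3,3)=4$. For large $r$, Theorem~\ref{thm:sharp} shows
that $J^*(\kappa,r)/(r-1)^{\kappa-1}$ grows exponentially in $\kappa$, with a
base between $3^{1/7}$ and $2$. It would be interesting to close this gap, and
to extend the list in Theorem~\ref{thm:orders}(b) to each $\kappa\ge3$.

\end{document}
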